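\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short solution of the restricted infinitesimal\\ Hilbert 16th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The restricted problem}

Let $H(x,y)$ be a real polynomial of degree $n+1\ge3$. An \emph{oval} of $H$ is a compact connected component of a real level curve that carries no critical point. Take a continuous family of ovals $\gamma_t\subset\{H=t\}$, with $t$ in an open interval $\sigma$, and a form $\omega=P\,dx+Q\,dy$ whose coefficients are polynomials of degree at most $n$. The infinitesimal Hilbert 16th problem asks how many isolated zeros the analytic function
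\begin{equation}\label{int}
I(t)=\int_{\gamma_t}\omega,\qquad t\in\sigma,
\end{equation}
can have. In the restricted version, $H$ is nondegenerate in the following sense, and the answer may depend on how far $H$ is from degenerating.

\begin{definition}
The polynomial $H$ is \emph{ultra-Morse} if its leading homogeneous part is square-free and it has $\mu=n^2$ nondegenerate complex critical points with distinct critical values $a_1,\dots,a_\mu$.
\end{definition}

\subsection{Main results}

Throughout the paper $H$ is ultra-Morse and \emph{balanced}: the smallest closed disk containing the $a_j$ is $|t|\le2$. A real affine change of $t$ achieves this and does not affect the number of zeros. Following Glutsyuk and Ilyashenko \cite{GI}, put
$$
c''=\min\Big(1,\ n^2\min_{i\ne j}|a_i-a_j|\Big),\qquad A=e^{n^4/c''}.
$$

\begin{thmA}
For any continuous family of ovals of $H$, the integral \eqref{int} has at most $A^{1000}$ isolated zeros, counted with multiplicities.
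\end{thmA}

The main theorem of \cite{GI} is this statement with the larger bound $(1-\log c')A^{5000}$, where $c'\in(0,1]$ measures the separation of the linear factors of the leading part of $H$.

The same lemmas also give the complex counterpart found in \cite{GI}. Let $B=\C\setminus\{a_1,\dots,a_\mu\}$ and $\nu=c''/(4n^2)$. Let $t_*\in\sigma\cap(-3,3)$ be at distance at least $\nu$ from all the $a_j$. Continue $I$ to the universal cover $W$ of $B$ based at $t_*$. Denote by $DP_R\subset W$ the disk with center $t_*$ and radius $R$ in the Poincar\'e metric of curvature $-1$. Let $a_-<t_*<a_+$ be the real critical values adjacent to $t_*$, and put
$$
D(l,a_\pm)=\{a_\pm\mp\rho e^{i\varphi}\in W:\ 0<\rho\le\nu,\ |\varphi|\le2\pi l\}.
$$
Here the points with $\varphi=0$ are reached from $t_*$ along the real axis. If $a_-$ or $a_+$ does not exist, its sector is empty.

\begin{thmB}
Let $\omega$ be real, $I\not\equiv0$, $l\in\mathbb N$ and $R>288n^4/c''$. Then $I$ has at most $e^{5R}+l^3A^{1000}$ zeros in $DP_R\cup D(l,a_-)\cup D(l,a_+)$.
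\end{thmB}

The corresponding bound in \cite{GI} is $(1-\log c')(e^{7R}+A^{4800}e^{481l/c''})$.

\subsection{Historical remarks}

Varchenko \cite{V} and Khovanskii \cite{Kh} showed that the number of zeros is bounded in terms of $n$. The explicit bound of \cite{GI} rests on three companion papers. They locate the topology of the level curves in a bidisk and bound the periods \cite{G1}, compute the period determinant \cite{G2}, and estimate the variation of argument on a Riemann surface \cite{Il}. The proof also uses a decomposition of an oval into vanishing cycles, Petrov's method \cite{P} and Marde\v si\'c's bound for multiplicities \cite{M}.

The later estimates of \cite{BY} and \cite{BNY}, the second of which is uniform in $H$, are doubly exponential in $n$. Very recently Dong, Liu and Sun \cite{DLS} obtained the uniform bound $13n^{12}$, which is far stronger than Theorem A. Their basic step, needed already away from the critical values, bounds the variation of argument through the Laplacians of the logarithmic Hodge norms of Wronskians of all orders. They then apply Petrov's method in annuli around clusters of critical values.

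The contribution of the present paper is thus the proof and not the size of the bound. We do not estimate cycles, Wronskians, multiplicities or variations of argument, and we use no differential equation. The integral is compared only with itself: the Picard--Lefschetz formula expresses its values along long paths through its values along short ones. The single quantitative fact about the level curves that this requires is a bound for the intersection indices of vanishing cycles, and it comes from the Schwarz--Pick lemma.

Several ideas are borrowed. Counting zeros through growth, with the help of monodromy, goes back to \cite{IY1}. The paths made of at most $n^2$ loops that keep at distance $\nu$ from the critical values, and the use of Picard--Lefschetz differences along them, come from \cite{GI}. Bounding monodromy by hyperbolic length is the idea of Faltings \cite{F} and Deligne \cite{D}, also used in \cite{DLS}; Lemma \ref{inter} is a scalar form of it. Lemma \ref{schwarz} combines Petrov's observation on the imaginary part along a cut with a positivity argument familiar from multipoint Pad\'e approximation of Markov functions \cite{GL}.

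\subsection{Schwarz lemma for functions with a logarithmic term}

A function with many zeros is small. For $w_1,\dots,w_N$ in the unit disk, consider the Blaschke product
$$
b(w)=\prod_{k=1}^N\frac{w-w_k}{1-\overline w_kw}.
$$
Its $k$th factor has modulus at most $(|w|+|w_k|)/(1+|ww_k|)$. Hence, for $0<\varepsilon\le1$,
\begin{equation}\label{bl}
|b(w)|\le(\cosh\varepsilon)^{-N}\le e^{-N\varepsilon^2/3}\qquad\text{if }|w|,|w_1|,\dots,|w_N|\le e^{-\varepsilon}.
\end{equation}
If $f$ is holomorphic in the unit disk, $|f|\le1$, and $f$ vanishes at the $w_k$, listed with multiplicity, then $|f|\le|b|$. We call this the classical Schwarz lemma. Here is a substitute for it in the slit disk $\Delta=\{|w|<1\}\setminus(-1,0]$.

\begin{lemma}[Logarithmic Schwarz lemma]\label{schwarz}
Let $u,v$ be holomorphic near the closed unit disk and real on the real axis. Let $f=u+\pi^{-1}v\log w$, with the principal logarithm, and suppose that $|f|\le1$ and $|v|\le1$ on the unit circle. Let $w_1,\dots,w_N\in\Delta$ be a list of zeros of $f$ that is invariant under conjugation. Then
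$$
|f(w)|^2\le4\,|b(w)|\,\dist(w,\partial\Delta)^{-3/2},\qquad w\in\Delta.
$$
\end{lemma}

\begin{proof}
Put $G=f\cdot(\sqrt w\,f+2v)$. On the upper bank of the slit, $\sqrt w=i\sqrt{|w|}$ and $f=\phi+iv$ with $\phi$ real. So there
$$
\Im G=\sqrt{|w|}\,(\phi^2-v^2)+2v^2\ge\sqrt{|w|}\,|f|^2 .
$$
On the lower bank $G$ takes the conjugate values. The quotient $G/b$ is holomorphic in $\Delta$, grows at most logarithmically at $0$, and has modulus at most $3$ on the circle. On $[-1,0]$ the function $b$ is real and of constant sign. Cauchy's theorem for $G/b$ in $\Delta$ therefore gives
$$
2\int_{-1}^0\frac{\sqrt{|w|}\,|f|^2}{|b|}\,dw\le2\left|\int_{-1}^0\frac{\Im G}{b}\,dw\right|\le6\pi .
$$
Thus $F=\sqrt w\,f^2/b$ satisfies $\int_{\partial\Delta}|F|\,|dw|\le6\pi+2\pi$, both banks included. By Cauchy's formula, $|F(w)|\le4/\dist(w,\partial\Delta)$. Finally, $|w|\ge\dist(w,\partial\Delta)$.
\end{proof}

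\subsection{Periods and the Main Lemma}

Let $S_t=\{H=t\}\subset\C^2$, and let $D(t,\rho)$ be the open disk with center $t$ and radius $\rho$. The critical values are at least $4\nu$ apart. We need three classical qualitative facts; see \cite[\S26]{IY2} and \cite{AGV}.

\begin{itemize}
\item[(P1)] The curves $S_t$, and their smooth projective closures $\overline S_t$, form locally trivial bundles over $B$. The integral of $\omega$ over a cycle transported in this bundle, called a \emph{period}, continues holomorphically along every path in $B$. A circuit around $a_j$ acts on cycles by the Picard--Lefschetz formula $\alpha\mapsto\alpha\pm\langle\alpha,\delta_j\rangle\delta_j$. Here $\delta_j$ is the vanishing cycle, $\langle\cdot,\cdot\rangle$ is the intersection index, and the sign depends on the direction.

\item[(P2)] Near $a_j$, each branch of a period equals $u+v\log(t-a_j)$ with $u,v$ holomorphic in $D(a_j,4\nu)$.

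\item[(P3)] For each branch $I$ of a period in $|t|>2$, the quotient $I/t$ is a holomorphic function of $s=t^{-1/(n+1)}$ in the full disk $|s|^{n+1}<1/2$.
\end{itemize}

To see (P3), substitute $(x,y)=(X/s,Y/s)$. Then $\omega/t$ becomes polynomial in $s$, and so does the equation $s^{n+1}H(X/s,Y/s)=1$ of $S_t$. These curves are smooth and transversal to the line at infinity for all $s$ in the disk, including $s=0$. So they form a trivial bundle over it.

Now put
$$
r=\nu/8,\qquad q=\lceil20/r\rceil,\qquad K=2\mu q .
$$
We have $\nu\le1/16$ and $20/r=640n^2/c''$, whence
\begin{equation}\label{K}
2\cdot10^4<K\le1282\,n^4/c'',\qquad K^42^K\le e^{3K/4}\le A^{1000}.
\end{equation}
Let
$$
E=\{t:\ |t|\le4,\ |t-a_j|\ge\nu\text{ for all }j\}.
$$

\begin{definition}
Fix $p\in E$ and a germ $I\not\equiv0$ of a period at $p$. A \emph{$k$-path} is a path in $E$ that starts at $p$ and has length at most $kr$. Let $M_k$ be the supremum of $|I|$ at the ends of all $k$-paths, $I$ being continued along the path. Put $M=3M_{2K}$.
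\end{definition}

The lifts of the $k$-paths to the universal cover of $B$ stay in a compact set, so $0<M_k<\infty$ for $k\ge1$.

\begin{mainlemma}
{\rm(a)} The continuation of $I$ along a $K$-path with endpoint $t$ satisfies $|I|\le M$ in $D(t,4r)$.

{\rm(b)} $\displaystyle\sup_{D(p,r)}|I|\ge M\exp(-K^22^K)$.
\end{mainlemma}

\subsection{Proof of Theorem A}

We may assume that $I\not\equiv0$. Passing to the real or imaginary part of $\omega$, we may also assume that $I$ is real. Consider the following pieces of the real line, each with a marked point $p\in E$ and a coordinate $w$.

\begin{enumerate}
\item The segments $[p-r,p+r]$, where $p$ runs over a maximal $r$-separated subset of $E\cap\R$. Here $w=(t-p)/(4r)$.
\item The two rays $\pm t\ge4$. Here $p=\pm4$ and $w=(\pm3/t)^{1/(n+1)}$.
\item The segments joining a real critical value $a$ to $p=a\pm\nu$. Here $w=\pm(t-a)/(3\nu)$.
\end{enumerate}
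Nonreal critical values occur in conjugate pairs, so they are at least $2\nu$ away from $\R$. Hence the pieces cover $\R$. There are at most $8/r+2\mu+3\le q$ of them.

Suppose that a piece contains $N\ge1$ zeros of \eqref{int}, listed with multiplicity. Continue $I$ along the piece to $p$, and let $M$ correspond to the resulting germ. Let $b$ be the Blaschke product of these zeros in the coordinate $w$. We claim that
\begin{equation}\label{small}
|I|\le6M|b|^{1/2}\quad\text{in }D(p,r).
\end{equation}

\emph{Type 1.} Part (a) of the Main Lemma and the classical Schwarz lemma give $|I|\le M|b|$.

\emph{Type 2.} By (P3), $3I/t$ is holomorphic for $|w|\le1$. The circle $|w|=1$ corresponds to $n+1$ turns along $|t|=3$. It is swept by a $K$-path, because $1+6\pi(n+1)\le40\mu\le Kr$. So $|3I/t|\le M|b|$, and $|I|\le2M|b|$ in $D(p,r)$.

\emph{Type 3.} The circle $|w|=1$ lies in $E$, and a $K$-path can go twice around it in either direction. If $a\in\sigma$, then $I$ is holomorphic for $|w|\le1$, and $|I|\le M|b|$. Otherwise the zeros lie in $\Delta$. By (P2), write $I=u+\pi^{-1}v\log w$. This representation is unique and $I$ is real for $w>0$, so $u$ and $v$ are real. Consecutive branches of $I$ differ by $2iv$. Hence both $|I|$ and $|v|$ are at most $M$ on the circle. In $D(p,r)$ we have $|w-\frac13|<\frac1{24}$, so $\dist(w,\partial\Delta)>\frac14$. Lemma \ref{schwarz} for $I/M$ gives $|I|^2\le32M^2|b|$.

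This proves \eqref{small}. At the zeros and in $D(p,r)$, the modulus of $w$ is at most $1/4$, $(3/3.9)^{1/(n+1)}$ or $3/8$, according to the type. Each of these numbers is less than $e^{-1/(6n)}$. By part (b) of the Main Lemma, \eqref{small} and \eqref{bl},
$$
\exp(-K^22^K)\le6\,e^{-N/(216\mu)},\qquad\text{so}\qquad N\le216\mu\,(K^22^K+2).
$$
Summing over the pieces and using \eqref{K}, we find at most
$$
108K(K^22^K+2)\le K^42^K\le A^{1000}
$$
zeros. \qed

\medskip
Section 2 proves the Main Lemma and so completes the proof of Theorem A. Section 3 deduces Theorem B.

\section{An upper bound for the growth of a period}

\subsection{Cuts and vanishing cycles; notations}

\begin{remark}\label{detour}
A segment in $B$ with both ends in $E$ is homotopic in $B$ to a path in $E$ that is at most $\pi/2$ times as long. Indeed, replace each chord of a circle $|t-a_j|=\nu$ by the shorter arc.
\end{remark}

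Choose $t_0\in E$ that lies on no line through two of the points $p,a_1,\dots,a_\mu$. Cut the plane along the rays that start at the $a_j$ and point away from $t_0$. The cuts are disjoint. Their complement $\Omega$ is star-shaped about $t_0$ and contains $p$. Each class $\alpha\in H_1(S_{t_0},\R)$ defines a single-valued period $I_\alpha$ on $\Omega$, which depends linearly on $\alpha$. Near $p$ we have $I=I_\gamma$ for some class $\gamma$.

Let $\delta_j$ be the cycle that vanishes along $[t_0,a_j]$. Let $\lambda_j$ be the loop that follows this segment up to the circle $|t-a_j|=\nu$, goes around the circle and comes back. By Remark \ref{detour} we may take $\lambda_j$ in $E$, of length at most $6\pi+2\pi\nu<20\le qr$. Orient it so that its monodromy $T_j$ is given by
$$
T_j^{\pm1}=1\pm V_j,\qquad V_j\alpha=\langle\alpha,\delta_j\rangle\delta_j .
$$
A loop that crosses the $j$th cut once and no other cut is homotopic to $\lambda_j^{\pm1}$. So continuation across this cut turns $I_\alpha$ into $I_{T_j^{\pm1}\alpha}$.

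\subsection{Upper estimate of intersection indices}

\begin{lemma}[Intersection lemma]\label{inter}
For all $i,j$ one has $|\langle\delta_i,\delta_j\rangle|\le\Lambda:=e^{q/8}$.
\end{lemma}

\begin{proof}
We may assume that $\kappa=\langle\delta_i,\delta_j\rangle>0$. Complete $\alpha_1=\delta_i$, $\beta_1=\delta_j/\kappa$ to a symplectic basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $H_1(\overline S_{t_0},\R)$, and transport it over the universal cover of $B$. For a holomorphic differential $\eta\ne0$ on $\overline S_t$, Riemann's bilinear inequality \cite[Ch.~2]{GH} reads
$$
\sum_{m=1}^g\Im\Big(\overline{\int_{\alpha_m}\eta}\ \int_{\beta_m}\eta\Big)=\frac{\sqrt{-1}}2\int_{\overline S_t}\eta\wedge\overline\eta>0 .
$$
So the $\alpha$-periods are coordinates on the $g$-dimensional space of holomorphic differentials. Let $\eta\ne0$ have zero periods over $\alpha_2,\dots,\alpha_g$; it is unique up to a factor. By the same inequality,
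$$
\tau=\int_{\delta_j}\eta\Big/\int_{\delta_i}\eta
$$
lies in the upper half-plane. The function $\tau$ is holomorphic on the universal cover, because the periods of the basis $x^ky^l\,dx/H_y$, $k+l\le n-2$, are holomorphic.

The operators $T_i,T_j$ fix $\alpha_2,\dots,\alpha_g$. Hence the loop $\lambda_i$ adds $\pm\kappa$ to $\tau$, and the loop $\lambda_j$ adds $\pm\kappa$ to $-1/\tau$.

For $t\in E$, the Schwarz--Pick lemma in $D(t,\nu)$ gives $|\tau'|/\Im\tau\le2/\nu=1/(4r)$. The same holds for $-1/\tau$. So each loop moves these functions by a hyperbolic distance at most $q/4$. The hyperbolic distance $d$ between $z$ and $z\pm\kappa$ satisfies $\kappa=2\sinh(d/2)\Im z$. Therefore, at $t_0$,
$$
\kappa\le\Lambda\Im\tau,\qquad\kappa\le\Lambda\Im(-1/\tau).
$$
Multiply these inequalities and use $\Im\tau\cdot\Im(-1/\tau)=(\Im\tau)^2/|\tau|^2\le1$.
\end{proof}

\subsection{Reduction of long paths to short ones}

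Call an operator \emph{short} if it is a product of at most $\mu$ of the $T_j$. The identity is short.

\begin{lemma}[Shortening lemma]\label{short}
A product of $k$ operators $T_j^{\pm1}$ is a linear combination of short operators in which the moduli of the coefficients have sum at most $2^\mu(1+\Lambda)^k$.
\end{lemma}

\begin{proof}
Expand the product of the factors $1\pm V_j$. There are $\binom km$ monomials of degree $m$, and
$$
V_{j_m}\cdots V_{j_1}\alpha=\langle\alpha,\delta_{j_1}\rangle\langle\delta_{j_1},\delta_{j_2}\rangle\cdots\langle\delta_{j_{m-1}},\delta_{j_m}\rangle\,\delta_{j_m}.
$$
If $j_s=j_{s'}$ with $s<s'$, delete the indices $j_{s+1},\dots,j_{s'}$. The old monomial equals the new one times a product of $s'-s$ intersection indices. Repeating this, we write the monomial as a number of modulus at most $\Lambda^m$ times a monomial with distinct indices. The latter has at most $\mu$ factors $V_j=T_j-1$. So it is a signed sum of at most $2^\mu$ short operators. It remains to sum over $m$.
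\end{proof}

\begin{corollary}\label{growth}
For every integer $k\ge1$ one has $3M_k\le e^{kK/2}M_K$. In particular, $M\le e^{K^2}M_K$.
\end{corollary}

\begin{proof}
Let $T$ be short and $t\in E\cap\Omega$. The value $I_{T\gamma}(t)$ is obtained by continuing $I$ along $[p,t_0]$, then along at most $\mu$ loops $\lambda_j$, and then along $[t_0,t]$. By Remark \ref{detour}, this route is homotopic to a path in $E$ of length at most $20(\mu+2)\le Kr$. Hence
\begin{equation}\label{shortval}
|I_{T\gamma}(t)|\le M_K .
\end{equation}

Any $k$-path is homotopic in $B$ to an inscribed polygonal line with $k$ links of length at most $r$. Since $E\cap\Omega$ is dense in $E$, by continuity it suffices to treat lines whose vertices lie in $E\cap\Omega$. Each link then crosses each cut at most once. So the continuation of $I$ along the line is $I_{T'\gamma}$, where $T'$ is a product of at most $k\mu$ operators $T_j^{\pm1}$. Lemma \ref{short} and \eqref{shortval} give
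$$
3M_k\le3\cdot2^\mu(1+e^{q/8})^{k\mu}M_K\le e^{k\mu q}M_K=e^{kK/2}M_K ,
$$
as claimed.
\end{proof}

\subsection{Estimates near the critical values and near infinity}

The \emph{holes} are the components of $\C\setminus E$, that is, the disks $D(a_j,\nu)$ and the set $|t|>4$.

\begin{lemma}\label{holes}
Let a $k$-path with endpoint $t'\in\partial E$ be prolonged in $B$, inside one hole, to a point $z$. Put $M'=M_{k+K/2}$. Then
$$
|I(z)|\le M'\Big(2+\Big|\log\frac{z-a_j}{t'-a_j}\Big|\Big)\qquad\text{or}\qquad|I(z)|\le M'\,\frac{|z|}4,
$$
according as the hole is $D(a_j,\nu)$ or the unbounded one. The logarithm is continued from the value $0$ at $t'$.
\end{lemma}

\begin{proof}
Making $n+1$ turns along the boundary of the hole adds at most $8\pi(n+1)\le20\mu\le Kr/2$ to the length. So $|I|\le M'$ during these turns, in either direction.

For the unbounded hole, apply the maximum principle to $I/t$ in the variable $s$ of (P3).

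For a disk, put $w=(t-a_j)/(t'-a_j)$ and write $I=u+v\log w$ by (P2). On the circle $|w|=1$, comparison of two consecutive branches gives $|v|\le M'/\pi$. The branch with $|\arg w|\le\pi$ then gives $|u|\le2M'$. By the maximum principle both bounds hold in the disk.
\end{proof}

\subsection{Proof of the Main Lemma}

(a) Let $z\in D(t,4r)$, and let $t'$ be the last point of the segment $[t,z]$ that belongs to $E$. By Remark \ref{detour}, the branch in question is reached at $t'$ by a $(K+7)$-path. If $t'=z$, we are done. Otherwise apply Lemma \ref{holes}, in which now $M'\le M_{2K}$. Since $|z-t'|<\nu/2$, the logarithm has modulus at most $\log2$, and $|z|/4<2$. In either case $|I(z)|\le3M_{2K}=M$.

(b) Divide a $K$-path into arcs of length at most $r$ by points $p=p_0,p_1,\dots,p_K$. Put $m_k=M^{-1}\sup_{D(p_k,r)}|I|$. Apply Hadamard's three circles theorem with center $p_k$ and radii $r,2r,4r$. By (a), it gives $|I|\le M\sqrt{m_k}$ in $D(p_k,2r)$. This disk contains $D(p_{k+1},r)$, so $m_{k+1}\le\sqrt{m_k}$. Hence $|I(p_K)|/M\le m_0^{2^{-K}}$. Taking the supremum over all $K$-paths and using Corollary \ref{growth}, we get
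$$
e^{-K^2}\le M_K/M\le m_0^{2^{-K}} .
$$
This is (b). The Main Lemma and Theorem A are proved. \qed

\section{Number of zeros in complex domains}

Theorem B is the sum of the two estimates below. Neither is used for Theorem A.

\subsection{Number of zeros in the sectors}

Let $a=a_-$; the case of $a_+$ is symmetric. Take $p=a+\nu$, $m=2l+1$ and $w=((t-a)/(3\nu))^{1/m}$. In this coordinate $D(l,a)$ lies in $\Delta$. As for a piece of type 3, $I=u+\pi^{-1}v\log w$ with $u,v$ real and holomorphic for $|w|\le1$.

The arc $|w|=1$, $|\arg w|\le3\pi$ is swept by $mK$-paths. By Corollary \ref{growth}, $|I|$ and $|v|$ are at most $e^{mK^2}M$ on the unit circle. In the sector and in $D(p,r)$ we have $|w|\le(3/8)^{1/m}\le e^{-1/(2m)}$. In $D(p,r)$ we also have $\dist(w,\partial\Delta)\ge1/(4m)$.

The zeros in the sector are symmetric under conjugation. For any symmetric list of $N$ of them, the Main Lemma, Lemma \ref{schwarz} and \eqref{bl} give
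$$
\exp(-K^22^K)\le6m\,e^{mK^2}e^{-N/(24m^2)} .
$$
So $N\le72m^3K^22^K$. By \eqref{K}, the two sectors together contain at most $l^3A^{1000}$ zeros.

\subsection{Number of zeros in a Poincar\'e disk}

Take $p=t_*$. The Poincar\'e density of $\C\setminus\{0,1\}$ is at least $|z|^{-1}(5+|\log|z||)^{-1}$, see \cite{He}. Let $ds$ be the Poincar\'e length element of $B$, let $a$ be a critical value, and put $\psi=K+|\log|t-a||$. Any other critical value $a'$ satisfies $5+|\log|a-a'||\le K$. Comparison of $B$ with $\C\setminus\{a,a'\}$ therefore gives
$$
|d\psi|\le\frac{|dt|}{|t-a|}\le\psi\,ds .
$$
Moreover $\psi(p)\le2K$. So along any path from $p$ of Poincar\'e length at most $R+1$,
\begin{equation}\label{Z}
\int\frac{|dt|}{|t-a|}\le Z:=\lceil2Ke^{R+1}\rceil\le6Ke^R .
\end{equation}

Take the part of the path up to its last point in $E$, and push it radially out of the holes. The new length element is at most $6\sum_j|dt|/|t-a_j|$. We obtain a $k$-path with $k=\lceil6\mu Z/r\rceil$, and $k+K/2\le KZ$. By \eqref{Z}, the factors multiplying $M'$ in Lemma \ref{holes} are at most $3e^Z$. With Corollary \ref{growth} this gives
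$$
|I|\le3e^ZM_{KZ}\le e^{K^2Z}M\quad\text{in }DP_{R+1}.
$$

Map $DP_{R+1}$ conformally onto the unit disk, sending $p$ to $0$. The image of $DP_R$ has radius $\tanh\frac R2/\tanh\frac{R+1}2\le1-e^{-R}$. The image of $D(p,r)$ lies in $|w|\le1/4$, because $D(p,4r)\subset DP_{R+1}$. So the Blaschke factor of each zero in $DP_R$ has modulus at most $1-e^{-R}/2$ on $D(p,r)$. If there are $N$ such zeros, the classical Schwarz lemma and the Main Lemma give
$$
N\le2e^R\,(6K^3e^R+K^22^K).
$$
The assumption on $R$ and \eqref{K} imply $R>4000$, $K\le4.5R$ and $2^K\le e^{3.2R}$. Hence $N\le e^{5R}$, and Theorem B is proved. \qed

\begin{thebibliography}{99}

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko, \emph{Singularities of differentiable maps}, Vol.~II, Birkh\"auser, 1988.

\bibitem{BNY} G.~Binyamini, D.~Novikov, S.~Yakovenko, On the number of zeros of Abelian integrals, \emph{Invent. Math.} 181 (2010); arXiv:0808.2952.

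\bibitem{BY} G.~Binyamini, S.~Yakovenko, Polynomial bounds for oscillation of solutions of Fuchsian systems, \emph{Ann. Inst. Fourier} 59 (2009); arXiv:0808.2950.

\bibitem{D} P.~Deligne, Un th\'eor\`eme de finitude pour la monodromie, in \emph{Discrete groups in geometry and analysis}, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem{DLS} G.~Dong, C.~Liu, Y.~Sun, A polynomial bound for the zeros of Abelian integrals, preprint, 2026; arXiv:2612.22725.

\bibitem{F} G.~Faltings, Arakelov's theorem for abelian varieties, \emph{Invent. Math.} 73 (1983).

\bibitem{G1} A.~Glutsyuk, Upper bounds of topology of complex polynomials in two variables, \emph{Mosc. Math. J.} 5 (2005); arXiv:math/0509727.

\bibitem{G2} A.~Glutsyuk, An explicit formula for period determinant, \emph{Ann. Inst. Fourier} 56 (2006).

\bibitem{GI} A.~Glutsyuk, Yu.~Ilyashenko, Restricted version of the infinitesimal Hilbert 16th problem, \emph{Mosc. Math. J.} 7 (2007), 281--325; arXiv:math/0112156. Statements are quoted from the arXiv text.

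\bibitem{GL} A.~A.~Gonchar, G.~L\'opez Lagomasino, On Markov's theorem for multipoint Pad\'e approximants, \emph{Math. USSR-Sb.} 34 (1978).

\bibitem{GH} P.~Griffiths, J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{He} J.~A.~Hempel, The Poincar\'e metric on the twice punctured plane and the theorems of Landau and Schottky, \emph{J. London Math. Soc.} (2) 20 (1979).

\bibitem{Il} Yu.~Ilyashenko, Variation of argument and Bernstein index for holomorphic functions on Riemann surfaces, arXiv:math/0601043.

\bibitem{IY1} Yu.~Ilyashenko, S.~Yakovenko, Double exponential estimate for the number of zeros of complete Abelian integrals, \emph{Invent. Math.} 121 (1995).

\bibitem{IY2} Yu.~Ilyashenko, S.~Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, AMS, 2008.

\bibitem{Kh} A.~G.~Khovanskii, Real analytic varieties with the finiteness property and complex Abelian integrals, \emph{Funct. Anal. Appl.} 18 (1984).

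\bibitem{M} P.~Marde\v si\'c, An explicit bound for the multiplicity of zeros of generic Abelian integrals, \emph{Nonlinearity} 4 (1991).

\bibitem{P} G.~S.~Petrov, Elliptic integrals and their nonoscillation, \emph{Funct. Anal. Appl.} 20 (1986).

\bibitem{V} A.~N.~Varchenko, Estimate of the number of zeros of an Abelian integral depending on a parameter and limit cycles, \emph{Funct. Anal. Appl.} 18 (1984).

\end{thebibliography}

\end{document}
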